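\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Crossing cycles and planarity of cubic graphs]
{Tutte's linear relation, crossing cycles, and planarity of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear relation of Tutte for the flow polynomial at $(3-\sqrt5)/2$ is known,
by a theorem of Agol and Krushkal, to characterize the planar graphs among
$3$-connected cubic graphs. We give a short elementary proof of this theorem.
One induction shows that the relation fails at an edge exactly when two cycles
cross there, and a suitable edge of a non-planar graph is found by shortening a
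path in a subdivided $K_{3,3}$. Neither the Temperley-Lieb algebra nor the
Kelmans-Thomassen refinement of Kuratowski's theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi=(1+\sqrt5)/2$. Among Tutte's discoveries \cite{T1,T2} about chromatic
polynomials of planar graphs is a local linear relation between their values at
$\phi+1$. After planar duality and Galois conjugation it becomes a relation for
the flow polynomial at $\phi^{-2}=(3-\sqrt5)/2$:
\begin{equation}\label{relation}
F_{H_1}(\phi^{-2})+\phi\,F_{H_2}(\phi^{-2})+\phi^2\,F_{H_3}(\phi^{-2})=0 .
\end{equation}
Here $H_1$ is a plane cubic graph, and $H_2,H_3$ come from modifying it near an
edge $e$ as in figure \ref{fig}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85,thick]
\foreach \s/\n in {0/{H_1},3.6/{H_2},7.2/{H_3},10.8/{H_1/e}}{
  \begin{scope}[shift={(\s,0)}]
  \node at (-1.1,.8){\scriptsize $1$}; \node at (-1.1,-.8){\scriptsize $2$};
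  \node at (1.1,-.8){\scriptsize $3$}; \node at (1.1,.8){\scriptsize $4$};
  \node at (0,-1.35){$\n$};
  \end{scope}}
\draw (-.9,.7)--(-.4,0)--(-.9,-.7) (.9,.7)--(.4,0)--(.9,-.7) (-.4,0)--(.4,0);
\node at (0,.22){\small $e$};
\node at (-.75,0){\small $u$}; \node at (.75,0){\small $v$};
\draw (2.7,.7) to[bend right=50] (4.5,.7) (2.7,-.7) to[bend left=50] (4.5,-.7);
\draw (6.3,.7) to[bend left=60] (6.3,-.7) (8.1,.7) to[bend right=60] (8.1,-.7);
\draw (9.9,.7)--(11.7,-.7) (9.9,-.7)--(11.7,.7);
\node at (10.8,.38){\small $w$};
\fill (-.4,0) circle (2pt) (.4,0) circle (2pt) (10.8,0) circle (2pt);
\end{tikzpicture}
\caption{The three terms of (\ref{relation}), and the contraction of $e$.}
\label{fig}
\end{figure}

Agol and Krushkal \cite[Theorem 3.2]{AK} found a converse: for a $3$-connected
cubic graph, the validity of (\ref{relation}) at all edges forces planarity. The
purpose of this paper is to give a simpler proof of their criterion, which is
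stated in full as theorem \ref{main}.

The proof in \cite{AK}, the only earlier one we know of, has three ingredients.
The planar case of (\ref{relation}) is obtained, following Fendley and Krushkal
\cite{FK}, by pulling back a Jones-Wenzl projector from the Temperley-Lieb algebra
to the chromatic algebra. A contraction-deletion induction in a ``flow category''
then determines the sign of the left side of (\ref{relation}) for abstract graphs.
Finally, an edge where the left side is non-zero is supplied by a theorem of
Kelmans \cite{Ke} and Thomassen \cite{Th}, which finds a cycle with three pairwise
crossing chords in every non-planar $3$-connected graph other than $K_5$.

We keep the idea of a signed contraction-deletion induction, which is due to
\cite{AK}, and dispense with the other two ingredients. Contracting $e$ makes the
relation symmetric, and the induction can then prove an exact statement: the
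relation fails if and only if two cycles cross at the new vertex (lemma
\ref{cross lemma}). This one statement serves both directions of the theorem.
(That the planar direction has a combinatorial proof goes back to Tutte.) It is
noted in \cite{AK} that only one of the three chords of Kelmans and Thomassen
matters. Lemma \ref{edge lemma} obtains this chord directly from Kuratowski's
theorem, by one rerouting step of a kind familiar in structural graph theory.

\section{The flow polynomial, ribbon structures, and Kuratowski's theorem}

Graphs are finite and may have loops and multiple edges; a loop counts as a cycle.
The value of the {\em flow polynomial} $F_G(x)$ at a positive integer $k$ is the
number of nowhere-zero $\mathbb Z/k$-flows on $G$. We use only its standard
recursive description: $F_G=1$ if $G$ has no edges, $F_G=0$ if $G$ has a bridge,
and
\begin{equation}\label{rules}
F_G=\begin{cases}
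(x-1)\,F_{G\sm g} & \text{if $g$ is a loop},\\
F_{G/g}-F_{G\sm g} & \text{if $g$ is any other edge}.
\end{cases}
\end{equation}
In particular, subdividing an edge does not change $F_G$.

Let $e=uv$ be a non-loop edge of a cubic graph $G=H_1$. Label the other
half-edges at $u$ by $1,2$ and those at $v$ by $3,4$. Remove $e,u,v$ and reconnect
the four half-edges in pairs: the pairing $14|23$ gives $H_2$, and $12|34$ gives
$H_3$. The cyclic order $1,2,3,4$, taken up to reversal, is a {\em ribbon
structure} at $e$. There are two of them, related by exchanging the labels $3$
and $4$, and a plane embedding of $G$ selects one as in figure \ref{fig}.

Besides the Jordan curve theorem, the only fact about planarity needed below is
Kuratowski's theorem \cite{Ku}: a non-planar graph contains a subdivision of $K_5$
or of $K_{3,3}$. In a cubic graph it has to be $K_{3,3}$.

\section{The planarity criterion from crossing cycles}

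\begin{theorem}[Agol-Krushkal]\label{main}
Let $G$ be a $3$-connected cubic graph. Then $G$ is planar if and only if each
edge of $G$ has a ribbon structure for which {\rm(\ref{relation})} holds.
\end{theorem}

From now on all flow polynomials are evaluated at $\phi^{-2}$. Let $M$ be a graph
with $V$ vertices, $E$ edges, and a distinguished $4$-valent vertex $w$ whose
half-edges are labeled $1,2,3,4$. Splitting $w$ into two $2$-valent vertices
according to $12|34$, respectively $14|23$, gives graphs $M'$ and $M''$. Set
$$D(M)=(-1)^{E-V}\bigl[\,F_M+\phi\,F_{M'}+\phi\,F_{M''}\bigr].$$
For $M=G/e$ we have $F_{H_1}=F_M-F_{M'}$, $F_{H_2}=F_{M''}$ and $F_{H_3}=F_{M'}$.
Since $\phi^2-1=\phi$, {\em the relation {\rm(\ref{relation})} says precisely that
$D(G/e)=0$.}

A {\em cross} in $M$ is a pair of cycles meeting only at $w$, one using the
half-edges $1,3$ and the other using $2,4$. Two lemmas about crosses imply the
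theorem.

\begin{lem}\label{cross lemma}
Let $M$ be connected. If $M$ is bridgeless and has a cross, then $D(M)>0$.
Otherwise $D(M)=0$.
\end{lem}

\begin{lem}\label{edge lemma}
A non-planar $3$-connected cubic graph $G$ has an edge $e$ such that $G/e$ has a
cross for each of the two ribbon structures at $e$.
\end{lem}

{\em Proof of theorem \ref{main}.}
For every edge $e$ the graph $G/e$ is connected and bridgeless, because $G$ is.
If $G$ is embedded in the plane, use the ribbon structure given by the embedding.
By the Jordan curve theorem, a cycle of $G/e$ through the half-edges $1,3$
separates $2$ from $4$. So there is no cross, and $D(G/e)=0$ by lemma
\ref{cross lemma}. If $G$ is not planar, the two lemmas give an edge $e$ with
$D(G/e)>0$ for both ribbon structures.
\qed

\subsection{Detecting a cross}
The value of a loop is $t=\phi^{-2}-1=-\phi^{-1}$. It satisfies $\phi t=-1$ and
$t^2-t-1=0$.

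\smallskip

{\em Proof of lemma \ref{cross lemma}.}
We use induction on the number of edges. A bridge of $M$ remains a bridge in $M'$
and $M''$, giving $D(M)=0$, so assume that $M$ is bridgeless.

Suppose first that every edge meets $w$. As $M$ has no vertex of degree less than
$2$, it consists either of four parallel edges, or of two cycles meeting only at
$w$. The bracket in the definition of $D(M)$ is then as follows.
$$
\begin{array}{ll}
\text{four parallel edges:} & (t^3-t^2+t)+2\phi t^2=t(t^2-t-1)=0,\\[3pt]
\text{two cycles, not a cross:} & t^2+\phi(t^2+t)=t^2-t-1=0,\\[3pt]
\text{two cycles forming a cross:}\quad & t^2+2\phi t=t^2-2<0.
\end{array}
$$
Only the last graph has a cross, and there $E-V=1$, so $D(M)>0$.

Now let $g$ be an edge not meeting $w$, and apply (\ref{rules}) to $g$ in each of
$M,M',M''$. If $g$ is a loop, then $D(M)=\phi^{-1}D(M\sm g)$. Removing $g$ affects
neither bridges nor crosses, so we are done by induction. If $g$ is not a loop,
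then
\begin{equation}\label{sum}
D(M)=D(M/g)+D(M\sm g).
\end{equation}
Both graphs on the right are connected, so both terms are non-negative by
induction. A cross in either graph gives a cross in $M$; for $M/g$ this is because
the contracted vertex lies on at most one of the two cycles. Thus if $M$ has no
cross, both terms vanish.

If $M$ has a cross, one of the terms is positive. Indeed, if $g$ does not join one
cycle of the cross to the other, then $M/g$ still has a cross, and it is
bridgeless. If $g$ does join them, then the cross survives in $M\sm g$, and this
graph is bridgeless too: a new bridge would have to separate the ends of $g$, but
these lie on the union of the two cycles, which no single edge disconnects.
\qed

\subsection{Finding the edge}
Call a set of vertices of $G$ connected if it induces a connected subgraph. A
{\em frame} consists of a path $P$ with ends $u\ne v$ and connected sets
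$A_1,A_2,A_3,A_4$, all five pairwise disjoint, such that
\begin{itemize}
\item $u$ has a neighbor in each of $A_1,A_2$, and $v$ has one in each of
$A_3,A_4$;
\item each of $A_1,A_2$ is joined by an edge to each of $A_3,A_4$.
\end{itemize}

{\em Proof of lemma \ref{edge lemma}.}
By Kuratowski's theorem $G$ contains a subdivided $K_{3,3}$, and this gives a
frame. Namely, let $P$ be one of its nine paths, put the four branch vertices off
$P$ in the four sets $A_i$, and add the interior of each remaining path to a set
$A_i$ containing one of its ends.

Choose a frame with $P$ as short as possible, and suppose that $P$ has an interior
vertex. The graph $G\sm\{u,v\}$ is connected; let $R$ be a shortest path in it
from the interior of $P$ to $A_1\cup\dots\cup A_4$. By symmetry we may assume that
$R$ ends in $A_1$. Let $z\in P$ be its first vertex. Add the other vertices of $R$
to $A_1$, and move the vertices of $P$ preceding $z$, starting with $u$, into
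$A_2$. Both sets stay connected, and $z$ has a neighbor in each. We obtain a frame
whose path runs from $z$ to $v$, contrary to the choice of $P$.

Hence $P$ is a single edge $e=uv$. Give the label $i$ to the half-edge at $u$ or
$v$ leading to $A_i$. The sets $A_1\cup A_3$ and $A_2\cup A_4$ are disjoint and
connected, so they contain two paths which close up at $w$ to a cross in $G/e$.
Exchanging $A_3$ and $A_4$ gives a cross for the other ribbon structure.
\qed

\begin{remark}
Lemma \ref{cross lemma} does not require $3$-connectivity. For every connected
bridgeless cubic graph, it determines exactly the edges and ribbon structures at
which (\ref{relation}) holds.
\end{remark}

\end{document}
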